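\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{titlesec}
\usepackage{hyperref}
\titleformat*{\section}{\normalsize\bfseries\filcenter}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newcommand{\R}{\mathbb{R}}

\title{\Large An elementary bound for the injectivity radius\\
of manifolds with a Lie structure at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show, by elementary estimates on ordinary differential equations in a
chart, that every Riemannian manifold with a Lie structure at infinity has
positive injectivity radius.
\end{abstract}

\section*{Introduction}

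A Lie structure at infinity, in the sense of Ammann, Lauter and Nistor
\cite{aln}, describes the geometry of an open manifold by a Lie algebra of
vector fields on a compactification. Positivity of the injectivity radius
of the resulting metrics was conjectured in \cite{aln} and proved by Bui
\cite{bui}; with the curvature bounds of \cite{aln}, it gives bounded
geometry. Bui extends the integrability theorem of Debord \cite{de} (see
also \cite{cf}) to manifolds with corners, reduces the problem to short
geodesic loops by comparison geometry, and lifts these loops to a Lie
groupoid. Here we give a proof that needs only the basic theory of ordinary
differential equations. It uses no groupoid, no curvature bound, and
neither Rauch's theorem nor Klingenberg's lemma, and it yields an explicit
bound. The idea is that if the exponential map identified two small vectors
$v_0\neq v_1$, then a vector field with constant coefficients close to
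$v_1-v_0$ in an orthonormal frame would have an orbit of period $1$. The
Lipschitz constant of this field on the compactification is too small to
allow this.

That last fact is the period bounding lemma, whose sharp form is due to
Yorke \cite{yo} and which Debord applied to holonomy groupoids \cite{de2}.
Antonini, De Philippis and Gigli \cite{adg} proposed to prove the
conjecture by applying it to the geodesic flow. As written, however, the
proof of \cite[Theorem 5.3]{adg} bounds only the lengths of periodic
geodesics, whereas one must also exclude short geodesic loops with a corner
at the base point (see Remark \ref{cusp}). We apply the lemma instead to
the canonical coordinates of a frame, studied by Nagel, Stein and Wainger
\cite{nsw} and, by ODE methods, by Tao and Wright \cite{tw} and by Stovall
and Street \cite{ss}. The last paper is the closest in method: it derives
uniform injectivity of canonical coordinates from the absence of short
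periodic orbits. What we add is a single estimate covering both these
coordinates and the Riemannian exponential map, and a short lifting
argument from one to the other, which takes the place of Bui's lift to the
groupoid. No result from these papers is assumed.

\section{Preliminaries}

The definitions are those of \cite{aln}.

\begin{definition}
Let $M$ be a compact $n$-manifold with corners, with interior $M_0$. The
pair $(M,\mathcal V)$ is a \textit{Lie structure at infinity} on $M_0$ if
$\mathcal V\subset\Gamma(TM)$ satisfies the following conditions:
\begin{enumerate}
\item $\mathcal V$ is a finitely generated projective $C^\infty(M)$-module,
so that there are a vector bundle $A\to M$ and a bundle map
$\rho:A\to TM$ identifying $\Gamma(A)$ with $\mathcal V$;
\item $\rho$ is an isomorphism over $M_0$;
\item $[\mathcal V,\mathcal V]\subset\mathcal V$;
\item every element of $\mathcal V$ is tangent to every face of $M$.
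\end{enumerate}
A bundle metric $g$ on $A$ is carried by $\rho$ to a Riemannian metric on
$M_0$, also written $g$.
\end{definition}

\begin{definition}
The \textit{injectivity radius} of $(M_0,g)$ is the supremum of the numbers
$r\geq0$ such that, for every $q\in M_0$, the map $\exp_q$ is defined on
the open ball of radius $r$ in $T_qM_0$ and is a diffeomorphism from this
ball onto its image.
\end{definition}

We now express these data in a chart. Fix $p\in M$. Choose coordinates
centered at $p$ with values in $[0,\infty)^k\times\R^{n-k}$, over whose
domain $A$ has an orthonormal frame. We write $|\cdot|$ and
$\langle\cdot,\cdot\rangle$ for the Euclidean norm and inner product. After
a dilation, the chart contains the compact convex set
$$\Omega=\{x\in[0,\infty)^k\times\R^{n-k}:|x|\leq3\}.$$
The sets $U_i=\{x\in\Omega\cap M_0:|x|<i\}$, $i=1,2,3$, are open in $\R^n$.

In this frame and these coordinates, $\rho$ is an $n\times n$ matrix
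$\rho(x)$, smooth on $\Omega$. For $x\in U_3$ it is a linear isometry from
$\R^n$ onto $(T_xM_0,g)$. For $u\in\R^n$, let $X_u$ be the vector field
$X_u(x)=\rho(x)u$. By condition 3,
\begin{equation}\label{bracket}
[X_u,X_w](x)=\rho(x)\,C_x(u,w),
\end{equation}
where $C_x:\R^n\times\R^n\to\R^n$ is bilinear, skew-symmetric and smooth in
$x\in\Omega$. Define $Q(x,u)\in\R^n$, quadratic in $u$, by
$\langle Q(x,u),w\rangle=\langle u,C_x(u,w)\rangle$ for all $w$.

Let $\nabla$ be the Levi-Civita connection of $g$. Since $X_u$ has constant
length, $g(X_u,\nabla_{X_w}X_u)=0$, so that
$g(X_u,\nabla_{X_u}X_w)=g(X_u,[X_u,X_w])=\langle Q(x,u),w\rangle$ on $U_3$.
For a curve $x(t)$ in $U_3$ with velocity $\dot x=\rho(x)u(t)$,
differentiating $\langle u,w\rangle=g(\dot x,X_w)$ therefore gives
$$\langle\dot u,w\rangle=g(\nabla_{\dot x}\dot x,X_w)+\langle Q(x,u),w\rangle.$$
Hence the system
\begin{equation}\label{system}
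\dot x=\rho(x)u,\qquad \dot u=\lambda\,Q(x,u)
\end{equation}
describes the geodesics of $g$ when $\lambda=1$. When $\lambda=0$, it
describes the integral curves of the fields $X_u$. In both cases $|u|$ is
constant, because $\langle Q(x,u),u\rangle=0$.

\section{Injectivity radius}

We keep the chart above. As $\Omega$ is compact and $Q$ is quadratic in
$u$, there is $K\geq1$ such that
\begin{gather}
|X_u(x)|\leq K|u|,\qquad \|dX_u(x)\|\leq K|u|,\label{K1}\\
|C_x(b,u)|+\bigl|dQ_{(x,u)}(\rho(x)b,\eta)\bigr|\leq K|u|\,(|b|+|\eta|)
\label{K2}
\end{gather}
for all $x\in\Omega$ and $u,b,\eta\in\R^n$ with $|u|\leq1$. Here $d$ is the
ordinary differential and $\|\cdot\|$ the Euclidean operator norm. Put
$\delta=1/(12K)$.

Let $\lambda\in\{0,1\}$, $y\in U_2$ and $|v|<\delta$, and consider the
solution of \eqref{system} with $x(0)=y$, $u(0)=v$. By \eqref{K1},
$|\dot x|\leq1/12$. For $j\leq k$, the $j$-th component of $X_u$ vanishes
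on $\{x_j=0\}$ by condition 4, so \eqref{K1} also gives
$|\dot x_j|\leq x_j/12$. For $0\leq t\leq1$ we thus have
$|x(t)|\leq|y|+1/12$ and $x_j(t)\geq e^{-1/12}y_j>0$. The solution stays in
a compact subset of $U_3\times\R^n$, so it exists on $[0,1]$. This defines
smooth maps
$$E^\lambda_y:\{|v|<\delta\}\to U_3,\qquad E^\lambda_y(v)=x(1),$$
which send $0$ to $y$, and take values in $U_2$ if $y\in U_1$. By
construction, $E^1_y(v)=\exp_y(\rho(y)v)$, while $E^0_y(v)$ is the image of
$y$ under the time-one flow of $X_v$.

The first lemma is the form of the period bounding lemma \cite{yo} that we
need.

\begin{lemma}\label{period}
If $y\in U_2$, $|v|<\delta$ and $E^0_y(v)=y$, then $v=0$.
\end{lemma}

\begin{proof}
Let $x(t)$ be the integral curve of $X_v$ starting at $y$, and let
$m=\max_{[0,1]}|\dot x|$. By \eqref{K1},
$|\ddot x|=|dX_v(x)\dot x|\leq m/12$. Since $\int_0^1\dot x(s)\,ds=0$,
$$|\dot x(t)|=\Bigl|\int_0^1\bigl(\dot x(t)-\dot x(s)\bigr)\,ds\Bigr|
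\leq\frac m{12}\qquad(0\leq t\leq1).$$
So $m=0$. In particular $\rho(y)v=0$, and $\rho(y)$ is invertible.
\end{proof}

The second lemma says that, read in the frame, the differentials of both
maps are close to the identity. For $\lambda=0$, compare \cite{tw,ss}.

\begin{lemma}\label{diff}
For $\lambda\in\{0,1\}$, $y\in U_2$ and $|v|<\delta$, define the matrix
$B^\lambda_y(v)$ by
$$dE^\lambda_y(v)=\rho\bigl(E^\lambda_y(v)\bigr)\,B^\lambda_y(v).$$
Then $\|B^\lambda_y(v)-I\|\leq1/4$.
\end{lemma}

\begin{proof}
Fix $w\in\R^n$, and let $(x,u)(t,s)$ be the solution of \eqref{system} with
initial value $(y,v+sw)$. At $s=0$, write $\partial_sx=\rho(x)b$ and
$\partial_su=\eta$. Then $b(0)=0$, $\eta(0)=w$ and $b(1)=B^\lambda_y(v)w$.
The mixed derivatives
$$\partial_t\partial_sx=\rho(x)\dot b+dX_b(x)X_u(x),\qquad
\partial_s\partial_tx=\rho(x)\eta+dX_u(x)X_b(x)$$
are equal, so $\rho(x)(\dot b-\eta)=[X_b,X_u](x)$. Using \eqref{bracket},
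and differentiating the second equation of \eqref{system} in $s$, we get
$$\dot b-\eta=C_x(b,u),\qquad
\dot\eta=\lambda\,dQ_{(x,u)}(\rho(x)b,\eta).$$
By \eqref{K2}, $|\dot b-\eta|+|\dot\eta|\leq\frac1{12}(|b|+|\eta|)$. In
particular $|\dot b|+|\dot\eta|\leq\frac{13}{12}(|b|+|\eta|)$, and
Gr\"onwall's inequality gives $|b|+|\eta|\leq e^{13/12}|w|\leq3|w|$ on
$[0,1]$. Integrating the derivative of $b+(1-t)\eta$, we conclude that
\[
|b(1)-w|=\Bigl|\int_0^1\bigl(\dot b-\eta+(1-t)\dot\eta\bigr)\,dt\Bigr|
\leq\frac{3|w|}{12}=\frac{|w|}4.\qedhere
\]
\end{proof}

\begin{theorem}\label{main}
If $(M,\mathcal V)$ is a Lie structure at infinity on $M_0$ and $g$ is any
bundle metric on $A$, then $(M_0,g)$ has positive injectivity radius.
\end{theorem}

\begin{proof}
We show that, for every $q\in U_1$, the map $E^1_q=\exp_q\circ\rho(q)$ is a
diffeomorphism from $\{|v|<\delta/4\}$ onto its image. This suffices.
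Indeed, $\rho(q)$ is an isometry, and the compact manifold $M$ is covered
by the sets $\{|x|<1\}$ of finitely many charts as above. If
$K_1,\dots,K_N$ are their constants, the injectivity radius is then at
least $1/(48\max_iK_i)$.

By Lemma \ref{diff}, $E^1_q$ is a local diffeomorphism, so only injectivity
remains. Suppose that $E^1_q(v_0)=E^1_q(v_1)=y$ with
$|v_0|,|v_1|<\delta/4$, and put $w=v_1-v_0$. Then $y\in U_2$ and
$2|w|<\delta$. The curve $c(s)=E^1_q(v_0+sw)$, $0\leq s\leq1$, is a loop
based at $y$. With $a(s)=B^1_q(v_0+sw)w$, Lemma \ref{diff} gives
\begin{equation}\label{loop}
c'=\rho(c)\,a(s),\qquad |a(s)-w|\leq\tfrac14|w|.
\end{equation}

We lift $c$ through $E^0_y$ by solving, in the ball $\{|z|<\delta\}$,
$$z'=B^0_y(z)^{-1}a(s),\qquad z(0)=0.$$
By Lemma \ref{diff}, the inverse exists and $|z'-a|\leq\frac14|z'|$. Hence
$\frac34|z'|\leq|a|\leq\frac54|w|$, and so $|z'|\leq2|w|$. The solution
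therefore stays in the closed ball of radius $2|w|<\delta$ and exists on
$[0,1]$. The curve $E^0_y(z(s))$ starts at $y$ and solves the differential
equation in \eqref{loop}, so it equals $c(s)$ by uniqueness. In particular
$E^0_y(z(1))=y$, and Lemma \ref{period} gives $z(1)=0$. It follows that
$$|w|=\Bigl|\int_0^1(z'-w)\,ds\Bigr|
\leq\int_0^1\bigl(|z'-a|+|a-w|\bigr)\,ds
\leq\tfrac12|w|+\tfrac14|w|.$$
Thus $w=0$, that is, $v_0=v_1$.
\end{proof}

\begin{remark}\label{cusp}
Consider the complete hyperbolic metric $dt^2+e^{-2t}d\theta^2$ on
$\R\times(\R/2\pi\mathbb Z)$. Its injectivity radius is zero, yet it has no
nonconstant periodic geodesic, since $e^{-t}$ is strictly convex. So
bounded curvature and a lower bound on the lengths of periodic geodesics do
not bound the injectivity radius. The example also shows where the
compactification enters our proof. The orthonormal frame
$(\partial_t,e^t\partial_\theta)$ has constant structure functions, so the
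estimate of Lemma \ref{diff} still holds for a uniform $\delta$. It is
Lemma \ref{period} that fails: the orbits of $e^t\partial_\theta$ have
periods $2\pi e^{-t}$, which tend to $0$.
\end{remark}

\end{document}
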